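\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\note}{\medskip\noindent{\sc Note: }}

\title{Packet Routing on Ring Networks:\\ Tight Bounds at Every Load}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study greedy hot potato routing on a unidirectional ring with Bernoulli arrivals and uniform destinations. For every ring size $N\ge3$ and every nominal load $0<r<1$, the expected queue length per node is within absolute constant factors of
\[
\frac{r^2}{N(1-r)}\,\log^{3/2}\min\Bigl\{N,\frac{2}{1-r}\Bigr\}.
\]
For fixed $r$ this is $\Theta(1/N)$, which proves a hypothesis of Coffman et al. The hypothesis was known for $r<1/2$; for general $r$ the known bound was $O(1)$.

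We also prove an $O(1/N)$ bound for arbitrary distributions of the distance travelled, provided it is at most $N$ and has mean of order $N$.
\end{abstract}

\section{Statement of the Problem}

\subsection{The Problem}

Picture $N$ slots rotating past $N$ nodes, one node per time step. Each slot holds at most one packet. A new packet waits at its node for an empty slot and then rides without stopping to its destination. How long do the queues get?

\begin{definition}
In a \emph{Bernoulli ring} with parameters $N$, $L$ and $p$, a time step has three stages.
\begin{enumerate}
\item Each slot advances one node. Packets that reach their destinations leave.
\item Each node independently receives a new packet with probability $p$.
\item Wherever an empty slot is at a node with a waiting packet, the oldest such packet enters the slot.
\end{enumerate}
The \emph{length} of a packet is the number of steps it rides. Lengths are independent and uniform on $\{1,\dots,L\}$. The \emph{nominal load} is $r=p(L+1)/2$. The ring is \emph{standard} if $L=N-1$.
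\end{definition}

This is the Greedy Hot Potato protocol studied by Bradley~\cite{Bradley}. As there, queues are measured at the end of a step and exclude the packet in the slot. Write $q$ for the stationary expected queue length at one node. The following was proposed by Coffman et al.~\cite{CGGLRS} and is Hypothesis~1 of~\cite{Bradley}.

\begin{hypothesis}\label{hyp}
On the standard Bernoulli ring, $q=\Theta(1/N)$ for each fixed $0<r<1$.
\end{hypothesis}

Coffman, Kahale and Leighton~\cite{CKL} proved this for $r<1/2$. Bradley proved $q=O(1)$ for all $r<1$, a factor of $N$ above the prediction. We know of no later improvement. We prove the hypothesis and determine the dependence on $r$ as well.

\begin{theorem}[Main Theorem]\label{main}
There are absolute constants $c,C>0$ with the following property. For all $2\le L\le N$ and $0<r<1$, the Bernoulli ring is ergodic and
\[
c\,\frac{r^2\Lambda^{3/2}}{L(1-r)}\ \le\ q\ \le\ C\,\frac{r^2\Lambda^{3/2}}{L(1-r)},
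\qquad\text{where }\ \Lambda=\log\min\Bigl\{L,\frac2{1-r}\Bigr\}.
\]
\end{theorem}

\subsection{The New Results}

\begin{itemize}
\item Hypothesis~\ref{hyp} holds: take $L=N-1$ in Theorem~\ref{main}.
\item The mean time spent in queue, $q/p$, has order $r\Lambda^{3/2}/(1-r)$. At a fixed load it is bounded independently of $N$. On large rings in heavy traffic it exceeds the familiar order $1/(1-r)$ by an unbounded factor.
\item If $L$ and $r$ are fixed and $N\to\infty$, then $q=\Theta(1)$. The bound in~\cite{Bradley} was $O(\log N)$.
\item Bidirectional rings also have $q=\Theta(1/N)$, and the $O(1/N)$ bound does not require uniform lengths (Section~\ref{other}).
\end{itemize}

Section~\ref{potential} introduces the potential function used throughout. Section~\ref{lower} proves the lower bound. Sections~\ref{lyapunov} and~\ref{ergodic} prove the upper bound, using a probabilistic estimate proved in the appendix.

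\subsection{A Little History}

\begin{itemize}
\item Coffman et al.~\cite{CGGLRS,CKL} treat geometrically distributed lengths, for which $q=\Theta(1/N)$ at every load below one~\cite{CKL}. Passing to uniform lengths by stochastic comparison costs a factor of two in the load. This is the source of the threshold $1/2$.

\item Kahale and Leighton~\cite{KL} obtain $O(1/N)$ queues under a different protocol, Farthest First.

\item Stability is well understood. See Dai and Weiss~\cite{DW} for the fluid model, and Bradley~\cite{Bradley} and Storm, Kager, Mandjes and Borst~\cite{SKMB} for discrete time.

\item Bradley's $O(1)$ bound uses a potential measuring the expected congestion at a node, and the fact that a large local maximum of it forces a nonempty queue. We borrow this idea. His potential counts the packets in the ring, so it has order $N$. Ours counts only waiting packets and is read along the trajectory of a slot.

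\item The exponent $3/2$ comes from up-right matching. For $n$ random points in a square, the largest discrepancy of a region bounded by a monotone curve has order $\sqrt n\log^{3/4}n$. This is due to Shor~\cite{Shor}, Leighton and Shor~\cite{LS}, and Rhee and Talagrand~\cite{RT}. We need versions for lattices and for dependent noise, so we give full proofs, but the methods are not ours. Lemma~\ref{good} adapts the multiscale construction of~\cite{Shor}, in a form close to~\cite{BK}. The appendix adapts Talagrand's chaining on ellipsoids~\cite{Tal}.

\item Bender, Kuszmaul and Kuszmaul~\cite{BKK} connected monotone paths with linear probing. Braverman and Kuszmaul~\cite{BK} then found an amortized cost of $\Theta(x\log^{3/2}x)$ at load $1-1/x$, for hash tables that are periodically rebuilt. Seen from the slots, a waiting packet performs linear probing, so theirs is the closest analogue of our formula. The ring, however, is never rebuilt, and its departure times depend on its earlier delays.
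\end{itemize}

\subsection{Ring Details and Notation}

Throughout, $\eps=1-r$ and $L\le N$. The letters $c,C$ denote positive absolute constants that may change from line to line. For a random variable, $\|X\|_4=(\E X^4)^{1/4}$.

For integers $x$ and $i$, the \emph{site} $(x,i)$ stands for node $i \bmod N$ at time $x+i$. Thus \emph{row} $i$ is the history of a node, and \emph{column} $x$ is the history of a slot. The sites $(x,i)$ and $(x-N,i+N)$ stand for the same node and time. A \emph{band} is a set of $L$ consecutive rows. Since $L\le N$, no two sites of a band stand for the same node and time.

At each site we have the following variables.
\begin{itemize}
\item $A(x,i)$ is the indicator of an arrival.
\item $I(x,i)$ is the indicator that a packet enters the slot.
\item $S(x,i)$ is uniform on $\{1,\dots,L\}$ and is the length given to the entering packet, if any. Drawing lengths on entry does not change the law of the queues.
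\item $B(x,i)$ is the indicator that the slot is occupied.
\item $Q(x,i)$ is the queue length.
\end{itemize}
The variables $A$ and $S$ are independent over distinct node--time pairs. The variable $S(x,i)$ is independent of $I(x,i)$, the earlier history and all arrivals, taken jointly.

We use two versions of the process. The \emph{stationary ring} runs for all integer times. In the \emph{initially empty ring}, arrivals at times $\le0$ are discarded, though $A$ is still defined there. In both,
\begin{align}
Q(x,i)&\le Q(x-1,i)+A(x,i)-I(x,i),\label{queue}\\
B(x,i)&=\sum_{k\ge0}I(x,i-k)\one\{S(x,i-k)>k\},\label{busy}\\
Q(x,i)>0&\ \Longrightarrow\ B(x,i)=1.\label{greedy}
\end{align}
In the stationary ring, \eqref{queue} is an equality.

A \emph{staircase} is a nondecreasing sequence $d=(d_0,\dots,d_{n-1})$ of integers in $[0,L]$.

\section{A Potential Function}\label{potential}

Let $w_k=1-k/L$ for $0\le k<L$, and $w_k=0$ for all other integers $k$. Then $p\sum_k w_k=r$. Let $G_k(s)=\one\{s>k\}-\Pr[S>k]$, which vanishes on $\{1,\dots,L\}$ unless $0<k<L$. Define
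\begin{align*}
\phi(x,i)&=\sum_k w_k\,Q(x,i-k),\\
\alpha(x,i)&=\sum_k w_k\bigl(A(x,i-k)-p\bigr),\\
\beta(x,i)&=\sum_k I(x,i-k)\,G_k\bigl(S(x,i-k)\bigr).
\end{align*}
The potential $\phi(x,i)$ counts the packets that slot $x$ has left behind, each weighted by its chance of needing node $i$. The terms $\alpha$ and $\beta$ are the noise from arrivals and from lengths. In the stationary ring,
\[
\Phi:=\E\,\phi(x,i)=\tfrac12(L+1)\,q .
\]

\begin{lemma}\label{steps}
At every site,
\begin{align}
\phi(x,i)&\le\phi(x-1,i)+\alpha(x,i)+\beta(x,i)+r-B(x,i),\label{horiz}\\
\phi(x,i)&=\phi(x,i-1)+Q(x,i)-\frac1L\sum_{k=1}^{L}Q(x,i-k).\label{vert}
\end{align}
In the stationary ring, \eqref{horiz} is an equality.
\end{lemma}

\begin{proof}
By \eqref{busy}, $\sum_k w_kI(x,i-k)=B(x,i)-\beta(x,i)$. Summing \eqref{queue} with weights $w_k$ therefore gives \eqref{horiz}. For \eqref{vert}, use $w_0=1$ and $w_k-w_{k-1}=-1/L$ for $1\le k\le L$.
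\end{proof}

\section{Lower Bounds}\label{lower}

This section concerns the stationary ring. Its existence, and the finiteness of $q$, are proved independently in Section~\ref{ergodic}. We start with a simple bound from~\cite{Bradley}.

\begin{lemma}\label{easy}
$q\ge p(r-p)\ge pr/3$.
\end{lemma}

\begin{proof}
Stationarity gives $\E I=p$, so $\E B=r$ by \eqref{busy}. Hence a slot reaches a node already loaded with probability $r-p$. Independently, an arrival occurs with probability $p$. If both happen, the queue is nonempty. Finally, $p\le 2r/3$.
\end{proof}

For heavy traffic we need a standard fact. If $X$ is a sum of independent centered variables bounded by $1$, with variance $s^2\ge1$, then
\begin{equation}\label{pospart}
\E X_+\ge s/4 .
\end{equation}
Indeed $\E X^4\le4s^4$, so H\"older's inequality gives $\E|X|\ge s/2$.

Let $v(x,i)$ be the conditional expectation of $\phi(x,i)$ given all the variables $A$. The corresponding conditional expectation of $\beta(x,i)$ is zero. Since $B\le1$, Lemma~\ref{steps} gives
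\begin{equation}\label{vleft}
v(x,i)\ge v(x-1,i)+\alpha(x,i)-\eps .
\end{equation}
We will sum this along a staircase chosen to collect as much noise as possible. Put $h=\lfloor L/4\rfloor$.

\begin{lemma}\label{collect}
Let $d$ be a staircase with $n$ terms and values in $[0,h]$, chosen as a function of the arrivals. Then
\[
2\Phi\ \ge\ \E\sum_{u<n}\alpha(-u,-d_u)-2\eps n-2\sqrt n .
\]
\end{lemma}

\begin{proof}
Put $v^*(i)=\max_{0\le u\le n}v(-u,i)$. In a fixed row, the variables $\alpha(x,i)$ are independent and centered, with variance at most $1$. By \eqref{vleft} and Doob's $L^2$ inequality,
\begin{equation}\label{vstar}
\E v^*(i)\le\Phi+\eps n+2\sqrt n .
\end{equation}
Let $h'=\lceil L/2\rceil$. For $0\le k<L$ we have $w_k+w_{k-h'}\ge1/2$. So \eqref{vert} gives, for $-n\le x\le0$,
\begin{equation}\label{vdown}
v(x,i+1)\ge v(x,i)-\frac2L\bigl(v^*(i)+v^*(i-h')\bigr).
\end{equation}
Walk from $(0,0)$ down to row $-d_0$, take one step left, continue down to row $-d_1$, and so on. Apply \eqref{vleft} to the left steps and \eqref{vdown} to the down steps. Since $v\ge0$,
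\[
v(0,0)\ge\sum_{u<n}\alpha(-u,-d_u)-\eps n-\frac2L\sum_{j=1}^{h}\bigl(v^*(-j)+v^*(-j-h')\bigr).
\]
Take expectations, and use \eqref{vstar} and $4h\le L$.
\end{proof}

\begin{lemma}[A Good Staircase]\label{good}
There are absolute constants $M_0,c_0>0$ such that, if $r\ge1/2$ and $M=\min\{n,L\}\ge M_0$, some staircase as in Lemma~\ref{collect} satisfies
\[
\E\sum_{u<n}\alpha(-u,-d_u)\ge c_0\sqrt n\,\log^{3/4}M .
\]
\end{lemma}

\begin{proof}
Put $K=\lfloor\frac14\log_8M\rfloor$, $a=1/(4\sqrt K)$ and $\ell_k=8^{-k}$. We build increasing functions $F_0,\dots,F_K$ on $[0,1]$, each fixing $0$ and $1$, and then set $d_u=\lceil hF_K(u/n)\rceil$. Start with $F_0(s)=s$.

At level $k$, divide $[0,1]$ into intervals of length $\ell_k$. On each of them $F_{k-1}$ is linear. Call an interval $J$ \emph{active} if the slope there lies in $[1/2,3/2]$. Its \emph{box} $P$ is the set of integer pairs $(u,j)$ such that $u/n$ lies in the middle half of $J$ and
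\[
|j/h-F_{k-1}(u/n)|\le a\ell_k/8 .
\]
Let $X_P=\sum_{(u,j)\in P}(A(-u,-j)-p)$. On $J$, set
\[
F_k(s)=\begin{cases}F_{k-1}(s)-a\,\mathrm{dist}(s,\partial J)&\text{if }X_P>0,\\
F_{k-1}(s)+a\,\mathrm{dist}(s,\partial J)&\text{otherwise.}\end{cases}
\]
On inactive intervals set $F_k=F_{k-1}$. All slopes remain in $[1/4,7/4]$. In particular, every box lies in $0\le u<n$, $0\le j<h$. We make three observations.

First, the points $(u/n,j/h)$ of a level $k$ box are at vertical distance at least $a\ell_k/8$ from the graph of $F_k$. All later graphs and boxes are within $\sum_{k'>k}a\ell_{k'}/2=a\ell_k/14$ of that graph. So the boxes are disjoint. Moreover, $j\ge d_u$ throughout $P$ if $X_P>0$, and $j<d_u$ throughout $P$ otherwise.

Second, $F_k'-F_{k-1}'$ is bounded by $a$ and has mean zero on each level $k$ interval, where $F_{k-1}'$ is constant. Hence $\int_0^1(F_k'-1)^2\le Ka^2=1/16$. By Chebyshev's inequality, at least three quarters of the intervals at each level are active.

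Third, $\ell_k\ge M^{-1/4}$. If $M_0$ is large, a level $k$ box therefore contains at least $nha\ell_k^2/32$ pairs. Also $p(1-p)h\ge c$. Given the decisions at earlier levels, the arrivals in the box are still independent with mean $p$, and $X_P$ has variance at least $cna\ell_k^2\ge1$. By \eqref{pospart}, the conditional mean of $(X_P)_+$ is at least $c\sqrt{na}\,\ell_k$.

Now expand
\[
\sum_{u<n}\alpha(-u,-d_u)=\sum_{u<n}\ \sum_{0\le j<h+L}w_{j-d_u}\bigl(A(-u,-j)-p\bigr).
\]
The arrival variable indexed by $(u,j)$, with $j<h$, can occur once more in this sum, at $(u-N,j+N)$. Its weight there is at most $h/L\le1/4$. So the total coefficient of a variable in a box $P$ is at least $3/4$ if $X_P>0$, and lies in $[0,1/4]$ otherwise.

Condition on all the decisions. This fixes the boxes and the coefficients. Variables outside the boxes still have mean $p$, and those within one box are exchangeable. Therefore
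\[
\E\sum_{u<n}\alpha(-u,-d_u)\ \ge\ \E\sum_P\Bigl(\tfrac34(X_P)_+-\tfrac14(X_P)_-\Bigr)=\tfrac12\,\E\sum_P(X_P)_+ ,
\]
where the equality holds because $X_P$ is centered given the earlier levels. Each level has at least $3/(4\ell_k)$ boxes, and so contributes at least $c\sqrt{na}$. The total is at least $cK\sqrt{na}\ge c\sqrt n\,K^{3/4}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Fix a large absolute constant $L_0$ and a small one $\eps_0\le1/2$. If $\eps\ge\eps_0$, Lemma~\ref{easy} suffices. So assume $\eps<\eps_0$. We must show that $\Phi\ge c\Lambda^{3/2}/\eps$.

Suppose $L\le L_0$, so that $\Lambda$ is bounded. By \eqref{vleft},
\[
v(0,0)\ge\Bigl(\sum_{u<n}\alpha(-u,0)-\eps n\Bigr)_+ .
\]
Each $\alpha(-u,0)$ has variance $p(1-p)\sum_k w_k^2\ge c$. So \eqref{pospart} gives $\Phi\ge c\sqrt n-\eps n$ for large $n$. Taking $n$ to be a small multiple of $\eps^{-2}$ gives $\Phi\ge c/\eps$.

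Suppose $L>L_0$, so that $\Lambda$ is large. Take $n=\lceil(c_0/8)^2\Lambda^{3/2}\eps^{-2}\rceil$. Then $n\ge2/\eps$, so $\log\min\{n,L\}\ge\Lambda$. Lemmas~\ref{collect} and~\ref{good} give
\[
2\Phi\ge\sqrt n\,\bigl(c_0\Lambda^{3/4}-2\eps\sqrt n-2\bigr)\ge\frac{c_0}4\sqrt n\,\Lambda^{3/4}\ge c\Lambda^{3/2}/\eps .\qedhere
\]
\end{proof}

\note This section never uses the greedy property \eqref{greedy}. The lower bound thus holds for every stationary, rotation-invariant rule for admitting packets to empty slots that sees neither future arrivals nor the lengths of waiting packets. By the upper bound below, greedy admission is optimal among these rules up to an absolute constant factor.

\section{Lyapunov Lemmas}\label{lyapunov}

This section concerns the initially empty ring. Put $\xi=\alpha+\beta$ and $\theta=1-1/L$. Lemma~\ref{steps} and \eqref{greedy} give a dichotomy, with $\psi=\phi$ and $\eta=\eps$:
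\begin{equation}\label{dich}
\psi(x,i)\le\begin{cases}\psi(x-1,i)+\xi(x,i)-\eta&\text{if }Q(x,i)>0,\\
\theta\,\psi(x,i-1)&\text{if }Q(x,i)=0.\end{cases}
\end{equation}
The second case uses $\sum_{k=1}^LQ(x,i-k)\ge\phi(x,i-1)$. So at every site the potential has either negative drift along the row or contraction along the column.

Following these alternatives backwards traces out a staircase. We cannot predict which one, so we bound the noise on all of them at once. Set $D_0=0$ and
\[
D_n(x,i)=\max_{\ell\le n}\ \max_{d}\ \Bigl|\sum_{u<\ell}\xi(x-u,i-d_u)\Bigr|,
\]
where $d$ ranges over staircases. Our tool is the following estimate, proved in the appendix.

\begin{theorem}[Staircase Bound]\label{chain}
Let $\zeta(u,j)$, for $0\le u<n$ and $0\le j\le L$, be random variables. For staircases $d,e$, put
\[
X(d)=\sum_u\zeta(u,d_u),\qquad \Delta(d,e)=\frac1L\sum_u|d_u-e_u| .
\]
Assume the following.
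\begin{enumerate}
\item[(i)] $\E\exp\bigl(\lambda(X(d)-X(e))\bigr)\le\exp\bigl(\lambda^2\Delta(d,e)\bigr)$ for all $d,e$ and $|\lambda|\le1$.
\item[(ii)] $\E\exp\bigl(\lambda\sum_{u\in U}\zeta(u,L)\bigr)\le\exp(\lambda^2|U|)$ for every interval $U$ and $|\lambda|\le1$.
\item[(iii)] There are a fixed sign and variables $\nu_u\ge0$ with $\|\nu_u\|_4\le1$ such that, for all $u$ and $j<L$, we have $\pm\bigl(\zeta(u,j+1)-\zeta(u,j)\bigr)\le\nu_u/L$.
\end{enumerate}
Then
\[
\Bigl\|\max_{\ell\le n}\max_d\Bigl|\sum_{u<\ell}\zeta(u,d_u)\Bigr|\Bigr\|_4\le C\sqrt n\,\log^{3/4}(2\min\{n,L\}).
\]
\end{theorem}

\begin{lemma}[Noise]\label{noise}
There is an absolute constant $\Gamma$ such that, for all $x$, $i$ and $n\ge1$,
\begin{equation}\label{Dbound}
\|D_n(x,i)\|_4\le\Gamma\sqrt n\,\log^{3/4}(2\min\{n,L\}).
\end{equation}
\end{lemma}

\begin{proof}
We apply Theorem~\ref{chain} separately to $\zeta(u,j)=\alpha(x-u,i-j)$ and to $\zeta(u,j)=\beta(x-u,i-j)$. Since we may divide $\zeta$ by a constant, it is enough to verify the hypotheses up to constant factors and for $|\lambda|\le c$.

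Only sites in rows $(i-2L,i]$ occur. These rows form two bands. By Cauchy--Schwarz, it is enough to prove (i) and (ii) for the terms from a single band. Write $\Delta_u=|d_u-e_u|/L$.

\emph{Arrivals.} In $X(d)-X(e)$, the variable $A(x-u,i-j)-p$ has coefficient $w_{j-d_u}-w_{j-e_u}$. These coefficients lie in $[-1,1]$. As $w$ has total variation $2$, their squares sum over $j$ to at most $2L\Delta_u$. For $|s|\le1$ we have $\E e^{s(A-p)}\le e^{ps^2}$. Independence within a band and $pL\le2$ give (i). The same calculation with coefficients $w_{j-L}$ gives (ii).

For (iii), note that
\[
\alpha(x,i-1)-\alpha(x,i)\le\frac1L\sum_{k=1}^LA(x,i-k).
\]
So we may take $\nu_u$ to be the sum of $A$ over rows $(i-2L,i]$ of column $x-u$. This is binomial with mean at most $4$.

\emph{Lengths.} In $X(d)-X(e)$, the site $(x-u,i-j)$ contributes $I\,g(S)$, where $g=G_{j-d_u}-G_{j-e_u}$. Up to sign, $g$ is the centered indicator of an interval of $|d_u-e_u|$ integers. Thus $|g|\le1$, $\E g(S)=0$ and $\E g(S)^2\le\Delta_u$. For $|\lambda|\le1/8$, put
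\[
y=\lambda g(S)-8\lambda^2\Delta_uS/L .
\]
Then $|y|\le1$, $\E y\le-4\lambda^2\Delta_u$ and $\E y^2\le4\lambda^2\Delta_u$. Hence $\E e^y\le1+\E y+\E y^2\le1$.

Reveal the sites of the band in order of time. At each site $I$ is determined before $S$ is drawn, so $\E\exp(\sum Iy)\le1$. The packets entering one column within the band occupy disjoint sets of sites within $2L$ rows. So $\sum IS\le2L$ in each column. Consequently
\[
\E\exp\Bigl(\lambda\sum I\,g(S)\Bigr)\le\exp\Bigl(16\lambda^2\sum_u\Delta_u\Bigr).
\]
This gives (i). For (ii), use $g=G_{j-L}$ and replace $\Delta_u$ by $1$ for $u\in U$.

For (iii), use $\beta(x,i)=B(x,i)-\sum_kw_kI(x,i-k)$ and $B(x,i)\le B(x,i-1)+I(x,i)$ to get
\[
\beta(x,i)-\beta(x,i-1)\le\frac1L\sum_{k=1}^LI(x,i-k).
\]
Take $\nu_u$ to be the number of entries in rows $(i-2L,i]$ of column $x-u$. Successive entrants have independent uniform lengths, and those counted by $\nu_u$ have total length at most $3L$. Therefore $\Pr[\nu_u\ge m]\le\binom{3L}{m}L^{-m}\le3^m/m!$, and $\|\nu_u\|_4\le C$.
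\end{proof}

We state the next lemma for a general potential, since we will use it twice.

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $0<\theta<1$ and $0<\eta\le1$. Suppose $\psi\ge0$ vanishes at times $\le0$ and satisfies \eqref{dich}, for a field $\xi$ satisfying \eqref{Dbound} with some constant $\Gamma$. Put
\[
\rho=\theta^L,\qquad\mu=\frac\eta2\min\{\rho,1-\rho\},\qquad\Lambda_\mu=\log(2\min\{L,1/\mu\}).
\]
Then at every site
\[
\E\psi(x,i)\le\frac{C_\Gamma\,\Lambda_\mu^{3/2}}{(1-\rho)\,\mu},
\]
where $C_\Gamma$ depends only on $\Gamma$.
\end{lemma}

\begin{proof}
Define
\[
Y(x,i)=\max_{u\ge0}\bigl(\psi(x-u,i)-\eta u/2\bigr),\qquad
R(x,i)=\sup_{n\ge0}\bigl(2D_n(x,i)-\mu n\bigr).
\]
We claim that
\begin{equation}\label{recursion}
Y(x,i)\le\rho\,Y(x,i-L)+R(x,i).
\end{equation}

Fix $u_0\ge0$ and start a walk at $(x-u_0,i)$. Step left when $Q>0$ and down when $Q=0$. All queues are empty at times $\le0$, so the walk reaches row $i-L$, say in column $x-u_1$. For $u_0\le u<u_1$, let $i-d_u$ be the row in which it leaves column $x-u$. Iterating \eqref{dich},
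\[
\psi(x-u_0,i)\le\rho\,\psi(x-u_1,i-L)+\sum_{u=u_0}^{u_1-1}\theta^{d_u}\bigl(\xi(x-u,i-d_u)-\eta\bigr).
\]
The weights $\theta^{d_u}$ are nonincreasing and lie in $[\rho,1]$. Extend $d$ by zero for $u<u_0$. Every partial sum of the $\xi$ terms is then a difference of two sums occurring in $D_{u_1}(x,i)$. By summation by parts, the weighted sum of the $\xi$ terms is at most $2D_{u_1}(x,i)$.

Also $\psi(x-u_1,i-L)\le Y(x,i-L)+\eta u_1/2$. Hence
\begin{align*}
\psi(x-u_0,i)-\frac{\eta u_0}2
&\le\rho Y(x,i-L)+2D_{u_1}(x,i)-\frac\eta2\bigl((1-\rho)u_0+\rho(u_1-u_0)\bigr)\\
&\le\rho Y(x,i-L)+2D_{u_1}(x,i)-\mu u_1 .
\end{align*}
This proves \eqref{recursion}.

Next we bound $\E R$. Let $n_0=\lceil\mu^{-2}\Lambda_\mu^{3/2}\rceil$. Since $n_0\le C\mu^{-4}$, we have $\log(2\min\{2^kn_0,L\})\le C(k+1)\Lambda_\mu$. So \eqref{Dbound} gives
\[
\|D_{2^kn_0}\|_4\le C_\Gamma(k+1)2^{k/2}\mu n_0 .
\]
The variables $D_n$ are nondecreasing in $n$, and $(y-s)_+\le y^4/s^3$ for $s>0$. Therefore
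\begin{align*}
\E R&\le2\,\E D_{n_0}+\sum_{k\ge1}\E\bigl(2D_{2^kn_0}-2^{k-1}\mu n_0\bigr)_+\\
&\le C_\Gamma\,\mu n_0\sum_{k\ge0}(k+1)^42^{-k}\ \le\ C_\Gamma\Lambda_\mu^{3/2}/\mu .
\end{align*}
Finally, $Y(x,i-kL)=0$ once $kL\ge x+i$. Iterating \eqref{recursion} gives
\[
\psi(x,i)\le Y(x,i)\le\sum_{k\ge0}\rho^kR(x,i-kL).
\]
Take expectations.
\end{proof}

\section{Ergodicity and Expected Queue Length}\label{ergodic}

\begin{theorem}\label{upper}
For $2\le L\le N$ and $0<r<1$, the ring is ergodic and $q\le C\Lambda^{3/2}/(L\eps)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{mainlemma} to $\phi$. Here $\rho=(1-1/L)^L\in[1/4,1/e]$, so $\mu\ge\eps/8$. In the initially empty ring we obtain, at every site,
\[
\E\phi(x,i)\le C\Lambda^{3/2}/\eps .
\]
In particular, the expected queue lengths are bounded in time.

The queue lengths and the remaining lengths of the packets in the slots form a countable Markov chain. The empty state is reachable from every state and has a self-loop. So the chain is irreducible and aperiodic on the states reachable from it. Its distributions are tight, so it is positive recurrent and converges to its stationary distribution. That distribution is unique, and hence invariant under rotation. Fatou's lemma now gives $\frac12(L+1)q\le C\Lambda^{3/2}/\eps$.
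\end{proof}

This is the upper bound of Theorem~\ref{main} when $r\ge1/16$. Light traffic needs a separate argument to supply the factor $r^2$.

\begin{lemma}\label{light}
If $r\le1/16$, then $q\le Cr^2/L$.
\end{lemma}

\begin{proof}
Work in the stationary ring. Suppose a packet arrives at $(x-m+1,i)$, where $m\ge1$, and is still in queue at $(x,i)$. Then the $m$ sites $(x-m+1,i),\dots,(x,i)$ are occupied by $m$ other packets. Each of them entered the ring in the rectangle $(x-m,x]\times(i-L,i]$.

Each of these packets either arrived in the rectangle or is counted by
\[
U_m=\sum_{k=0}^{L-1}Q(x-m,i-k).
\]
Let $A_m$ be the number of arrivals in the rectangle at sites other than $(x-m+1,i)$. Then $U_m+A_m\ge m$. The variable $A(x-m+1,i)$ is independent of $U_m$, and also of $A_m$. So
\[
q\le p\sum_{m\ge1}\bigl(\Pr[U_m\ge m/2]+\Pr[A_m\ge m/2]\bigr).
\]
The $U_m$ have a common law with mean $Lq$, so the first probabilities sum to at most $2Lq$. The variable $A_m$ is binomial with mean at most $2rm$, so $\Pr[A_m\ge m/2]\le(4er)^{\lceil m/2\rceil}$. These bounds sum to at most $Cr$. Thus $q\le2pLq+Cpr$. Since $q<\infty$ and $2pL\le4r\le1/4$, the lemma follows.
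\end{proof}

Together with Section~\ref{lower}, this completes the proof of Theorem~\ref{main}.

\section{Other Bernoulli Rings}\label{other}

\subsection{The Bidirectional Ring}

In a bidirectional ring, each direction has its own slots and queues. A packet has a uniform destination and takes the shorter route.

\begin{corollary}
Let $N\ge5$ be odd, and suppose $r=p(N+1)/8$ lies in $(0,1)$. The expected queue length per node of the bidirectional ring is within absolute constant factors of
\[
\frac{r^2}{N(1-r)}\log^{3/2}\min\Bigl\{N,\frac2{1-r}\Bigr\}.
\]
\end{corollary}

\begin{proof}
As observed in~\cite{Bradley}, each direction on its own is a Bernoulli ring with $L=(N-1)/2$ and arrival probability $p/2$. Apply Theorem~\ref{main} to each direction and add.
\end{proof}

\subsection{Arbitrary Lengths}

The contraction in \eqref{dich} came from the uniform distribution. For other distributions we can create a contraction by discounting, at the price of a weaker dependence on $\eps$.

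\begin{theorem}\label{general}
Let the lengths be independent with any common distribution on $\{1,\dots,L\}$, where $L\le N$ and $\E S\ge\sigma L$. If $r=p\,\E S<1$, the ring is ergodic and
\[
q\le\frac{C_\sigma}{L(1-r)^3}\log^{3/2}\frac2{1-r},
\]
where $C_\sigma$ depends only on $\sigma$.
\end{theorem}

\begin{proof}
Use the initially empty ring, but now draw each length on arrival. Put $\theta=1-\eps/(2L)$ and
\[
\psi(x,i)=\sum_{k=0}^{L-1}\theta^k\cdot\#\{\text{packets in queue at }(x,i-k)\text{ with length}>k\}.
\]
Let $V(x,i)$ be the number of $k\ge0$ for which the site $(x,i-k)$ has an arrival, discarded or not, of length greater than $k$. Then $\E V=r$.

If $Q(x,i)=0$, then $\psi(x,i)\le\theta\psi(x,i-1)$. If $Q(x,i)>0$, the packet occupying $(x,i)$ entered in column $x$, and its entry removed at least $\theta^L\ge1-\eps/2$ from $\psi$. So \eqref{dich} holds with $\xi=V-r$ and $\eta=\eps/2$.

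To verify \eqref{Dbound}, consider the arrivals at sites $(x-u,i')$ with $i-2L<i'\le i$. Let $V^+(u,j)$ count those with $i'\le i-j$. Let $V^-(u,j)$ count those whose length $S$ satisfies $i'+S\le i-j$. Then
\[
V(x-u,i-j)=V^+(u,j)-V^-(u,j)\qquad(0\le j\le L).
\]
Both counts are nonincreasing in $j$. Their means fall by at most $p\le1/(\sigma L)$ per step. So, up to constants depending on $\sigma$, the centered counts satisfy hypothesis (iii) of Theorem~\ref{chain}.

Within one band, $X(d)-X(e)$ is a signed sum of independent centered indicators, of total variance at most $pL\Delta(d,e)$. The sum in (ii) is of the same kind, with variance at most $pL|U|$. Hence (i) and (ii) hold up to such constants, as in Lemma~\ref{noise}.

Now $\rho=\theta^L$ satisfies $\rho\ge1/2$ and $1-\rho\ge\eps/4$, so $\mu\ge\eps^2/16$. Lemma~\ref{mainlemma} gives
\[
\E\psi\le C_\sigma\eps^{-3}\log^{3/2}(2/\eps).
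\]
The protocol ignores the lengths of waiting packets, so
\[
\E\psi(x,i)=\sum_{k\ge0}\theta^k\Pr[S>k]\,\E Q(x,i-k).
\]
These coefficients sum to at least $\E S/2\ge\sigma L/2$. Conclude as in Theorem~\ref{upper}.
\end{proof}

This covers deterministic lengths. It also covers the bidirectional ring with $N$ even and ties broken by independent coin flips. In both cases the argument of Lemma~\ref{easy} gives the lower bound $p(r-p)$, so $q=\Theta(1/N)$ when $r$ is fixed and the mean length has order $N$.

\section{Future Work}

Theorem~\ref{main} determines the order of $q$, but we have not shown that $Nq$ converges as $N\to\infty$ with $r$ fixed. The natural candidate for the limit comes from a parking process on the integers in which cars arrive and depart. One would need to know that this process has a unique equilibrium.

The power $(1-r)^{-3}$ in Theorem~\ref{general} is probably not the best possible. Also, our use of bands requires $L\le N$, so we say nothing about packets that circle the ring many times.

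\appendix
\section{Chaining over Staircases}

We prove Theorem~\ref{chain}. Write $\Omega=\max_{d,e}|X(d)-X(e)|$.

\subsection{Reductions}

Given $d$ and $\ell$, replace $d_u$ by $L$ for $u\ge\ell$, and compare the result with the constant staircase $L$. This shows that
\[
\Bigl|\sum_{u<\ell}\zeta(u,d_u)\Bigr|\le\Omega+\Bigl|\sum_{u<\ell}\zeta(u,L)\Bigr| .
\]
By (ii) with $\lambda=\pm|U|^{-1/2}$, the sum of $\zeta(u,L)$ over an interval $U$ has fourth moment at most $C|U|^2$. Every initial segment is a disjoint union of dyadic intervals, with at most one of each length. So the maximum over $\ell$ of the last term has $L^4$ norm at most
\[
C\sum_{2^k\le n}(n2^{-k}4^k)^{1/4}\le C\sqrt n .
\]
It remains to bound $\|\Omega\|_4$.

Put
\[
m=\min\Bigl\{L,\Bigl\lceil\sqrt{n/\log2n}\,\Bigr\rceil\Bigr\},\qquad l_j=\lfloor jL/m\rfloor\quad(0\le j\le m).
\]
We may restrict to staircases with values in $\{l_0,\dots,l_m\}$. If $m=L$, this is no restriction. If $m<L$, round each staircase both up and down. The gaps $l_j-l_{j-1}$ are at most $2L/m$, so by (iii) the restriction reduces $\Omega$ by at most $\frac4m\sum_u\nu_u$. This has $L^4$ norm at most $4\sqrt{n\log2n}$, which is acceptable because in this case $\log2n\le C\log(2\min\{n,L\})$.

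Describe a restricted staircase by the numbers $t_j=\#\{u:d_u<l_j\}$, for $1\le j\le m$. This identifies the restricted staircases with the set $T$ of nondecreasing sequences in $\{0,\dots,n\}^m$, and
\begin{equation}\label{tdist}
\Delta(t,t')\le\frac2m\sum_j|t_j-t_j'| .
\end{equation}
Let $K=\lceil\log_2(2m)\rceil$. It suffices to prove
\begin{equation}\label{goal}
\Bigl\|\max_{t,t'\in T}|X(t)-X(t')|\Bigr\|_4\le C\sqrt n\,K^{3/4}.
\end{equation}

\subsection{A Weighted Union Bound}

\begin{lemma}\label{union}
Let $(d^z,e^z)$ be a countable family of fixed pairs of staircases, with weights $H(z)$ satisfying $\sum_ze^{-H(z)}\le1$. Let $0<\lambda\le1$. There is a variable $Z\ge0$ with $\|Z\|_4\le C$ such that, for all $z$,
\[
|X(d^z)-X(e^z)|\le\lambda\Delta(d^z,e^z)+\frac{H(z)+Z}{\lambda}.
\]
\end{lemma}

\begin{proof}
Take $Z=\sup_z\bigl(\lambda|X(d^z)-X(e^z)|-\lambda^2\Delta(d^z,e^z)-H(z)\bigr)_+$. By (i), $\E e^Z\le3$.
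\end{proof}

We will join each $t\in T$ to a fixed element by a chain
\[
\pi_0t,\ \pi_1t,\ \dots,\ \pi_Kt,\ \sigma_0t,\ \dots,\ \sigma_Jt,\ t,
\]
and apply Lemma~\ref{union} to each link. The \emph{cost} of a link is the resulting bound on the increment of $X$.

\subsection{The Coarse Links}

Draw $t$ as the monotone lattice curve from $(0,0)$ to $(1,1)$ whose first coordinate is $t_j/n$ at heights in $((j-1)/m,j/m)$. Parametrize the curve by the sum $s\in[0,2]$ of its coordinates, and write the first coordinate as $s/2+f_t(s)$. Then $f_t$ is $\frac12$-Lipschitz and vanishes at both ends.

The area between the curves of $t$ and $t'$ equals $\frac1{mn}\sum_j|t_j-t_j'|$. It also equals $\int_0^2|f_t-f_{t'}|$. So \eqref{tdist} gives
\begin{equation}\label{fdist}
\Delta(t,t')\le3n\|f_t-f_{t'}\|_{L^2[0,2]} .
\end{equation}
Expand $f_t(s)=\sum_{j\ge1}c_j\sin(\pi js/2)$. This basis is orthonormal, and the Lipschitz bound gives $\sum_j j^2c_j^2\le1$. Define
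\[
a_k^2=4^k\sum_{j\ge2^k}c_j^2,\qquad b_k^2=4^{-k}\sum_{j<2^k}j^4c_j^2 .
\]
Exchanging the order of summation shows that $\sum_ka_k^2\le4/3$ and $\sum_kb_k^2\le4/3$. With $\delta=K^{-1/2}$, Cauchy--Schwarz gives
\begin{equation}\label{ab}
\sum_{k=0}^K(a_k+b_k)\le CK\delta .
\end{equation}

For $0\le k\le K$, let $z^k=(z_j^k)_{1\le j<2^k}$ be the vector of numbers $2^{3k/2}c_j/\delta$, each rounded towards zero. Put
\[
g_k(s)=\delta2^{-3k/2}\sum_{j<2^k}z_j^k\sin(\pi js/2).
\]
Then $\|f_t-g_k\|_{L^2}\le2^{-k}(\delta+a_k)$. Let $\pi_kt$ be the element of $T$ whose function is nearest to $g_k$ in $L^2$, with ties broken by a fixed rule. It depends only on $z^k$. In particular, $\pi_0t$ does not depend on $t$. By \eqref{fdist},
\begin{equation}\label{pidist}
\Delta(t,\pi_kt)\le6n2^{-k}(\delta+a_k).
\end{equation}

Give $z^k$ the weight $H_k=\sum_{j<2^k}\bigl(2+2\log(1+|z_j^k|)\bigr)$. The sum of $e^{-H_k}$ over all integer vectors is at most $1$, because $\sum_{z\in\mathbb Z}(1+|z|)^{-2}<e^2$. Moreover,
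\[
1+|z_j^k|\le(2^k/j)^2\bigl(1+2^{-k/2}j^2|c_j|/\delta\bigr).
\]
Take logarithms and sum over $j<2^k$. Using $\sum_j\log(2^k/j)\le2^k$ and $\sum_jj^2|c_j|\le2^{3k/2}b_k$, we get
\begin{equation}\label{entropy}
H_k\le C2^k(1+b_k/\delta).
\end{equation}

Index the link $(\pi_{k-1}t,\pi_kt)$ by $(z^{k-1},z^k)$, with weight $H_{k-1}+H_k$. Take $\lambda=\min\{1,2^k/\sqrt{n\delta}\}$. Our choice of $m$ ensures $2^K\le C\sqrt{n\delta}$, so $\lambda\ge c2^k/\sqrt{n\delta}$. By \eqref{pidist} and \eqref{entropy}, the link costs at most
\[
C\sqrt{n\delta}\,\Bigl(1+\frac{a_{k-1}+a_k+b_{k-1}+b_k}{\delta}+2^{-k}Z_k\Bigr).
\]
By \eqref{ab}, the total cost for $1\le k\le K$ is at most $C\sqrt{n\delta}\,(K+\sum_k2^{-k}Z_k)$, simultaneously for all $t$. This has $L^4$ norm at most $C\sqrt n\,K^{3/4}$.

\subsection{The Fine Links}

For $j\ge0$, define $\sigma_jt\in T$ by
\[
(\sigma_jt)_i=\Bigl\lceil\frac{n}{m4^j}\Bigl\lfloor\frac{m4^jt_i}{n}\Bigr\rfloor\Bigr\rceil .
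\]
By \eqref{tdist}, $\Delta(t,\sigma_jt)\le2n/(m4^j)$. The map $\sigma_j$ takes at most $\binom{m4^j+m}{m}\le e^{Cm(j+1)}$ values. We weight each value by the logarithm of the number of values. Let $J\ge0$ be least with $m2^J\ge\sqrt n$. Three kinds of link remain.

\begin{itemize}
\item The link $(\pi_Kt,\sigma_0t)$ has $\Delta\le Cn/m$ and weight at most $Cm\sqrt K$. Take $\lambda=\min\{1,m/\sqrt n\}$, which is at least $cm/\sqrt n$. The cost is at most $C\sqrt n(\sqrt K+Z)$.

\item For $1\le j\le J$, the link $(\sigma_{j-1}t,\sigma_jt)$ has $\Delta\le Cn/(m4^j)$ and weight at most $Cm(j+1)$. Take $\lambda=m2^{j-1}/\sqrt n<1$. The cost is at most $C\sqrt n\,2^{-j}(j+1+Z_j')$. The sum over $j$ has $L^4$ norm at most $C\sqrt n$.

\item The link $(\sigma_Jt,t)$ has $\Delta\le2m$. Index it by $t$, with weight $m\log(n+1)$, and take $\lambda=1$. The cost is at most $2m+m\log(n+1)+Z''$. If $m\le n^{1/4}$, then $m\log(n+1)\le C\sqrt n$. Otherwise $\log2n\le CK$, and $m\log(n+1)\le C\sqrt{n\log2n}\le C\sqrt{nK}$.
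\end{itemize}

Adding all the costs gives \eqref{goal}, and Theorem~\ref{chain} follows. \qed

\end{document}
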